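\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\ep}{\epsilon}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title[Hecke operators over the dual numbers]{On Hecke operators for ${\rm PGL}_2$ over the dual numbers, via quadratic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazhdan and Yom Din determined the action of certain Hecke operators $T_x$ on the spherical vectors in irreducible representations of ${\rm PGL}_2(F[\ep]/(\ep^2))$, for a local field $F$, and studied the resulting spectra. We give a short proof of their results. It handles split, non-split and nilpotent parameters at once, and in every residue characteristic. We also correct the description of the algebra generated by the $T_x$.
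\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The content of this note}

\subsubsection{}
Throughout, $F$ is a non-Archimedean local field with ${\rm char}\,F\neq2$. Its integers are $\calO$, its residue field $\kappa=\calO/\varpi\calO$ has $q$ elements, and $q$ may be even. Put $A_\ep:=A[\ep]/(\ep^2)$ for a ring $A$, and
$$G_\ep:={\rm PGL}_2(F_\ep),\qquad K_\ep:={\rm PGL}_2(\calO_\ep),\qquad g_x:=\diag(\varpi+\ep x,1)\quad(x\in\calO).$$
With the Haar measure giving $K_\ep$ volume $1$, let $T_x$ be $q^{-1}$ times the characteristic measure of $K_\ep g_xK_\ep$. As $\varpi+\ep(x+\varpi y)=(\varpi+\ep x)(1+\ep y)$, it depends only on the class of $x$ in $\kappa$. Let $\calT$ be the unital subalgebra of the Hecke algebra of $(G_\ep,K_\ep)$ generated by the $T_x$.

\subsubsection{}
The main result of \cite{KY} is the description of the $\calT$-module $V^{K_\ep}$ for every irreducible smooth representation $V$ of $G_\ep$. We prove it as Theorem \ref{thm modules}. We then prove the consequences drawn in \cite{KY}:
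\begin{itemize}
\item the structure of $\calT$, in corrected form (Theorem \ref{thm algebra});
\item the simplicity of the eigenvalues of $T_0$, the bound $2\sqrt q$, the arcsine law and the expression through Weil numbers (Theorem \ref{thm spectrum});
\item the spectral decomposition of the one infinite-dimensional module (Theorem \ref{thm infinite}).
\end{itemize}

\subsubsection{}
The representation $V$ comes with a traceless matrix $m$, and $V^{K_\ep}$ is a space of functions on $m$-stable lattices. For $m\ne0$ we regard these as lattices in the algebra $F[m]$. Every lattice is then a multiple of an order, and the orders form a chain. The neighbours of an order $R$ correspond to the lines in $R/\varpi R$, and such a line is either an ideal or is spanned by a unit. This dichotomy gives the matrix of $T_0$ for all $m\neq0$ together. The eigenvalues are then located by evaluating the characteristic polynomial at the points $2\sqrt q\cos(k\pi/n)$, where $n$ is the size of the matrix.

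\subsection{Relation to the work of \cite{KY} and others}

\subsubsection{}
Our starting point is that of \cite[\S3]{KY}: Mackey theory, functions on an affine Springer fiber, and $T_0$ as an adjacency operator. We rederive the last two in \S\ref{sec hecke}, keeping track of $x$. From there on the proofs differ.
\begin{itemize}
\item In \cite[\S\S4.2--4.4]{KY} the fiber, its orbits, their stabilizers and the Hecke action are computed in coordinates, separately for three types of $m$. Lemmas \ref{lem principal} and \ref{lem neighbours} replace these computations.
\item In \cite[\S5]{KY} the eigenvalues are bounded by a case analysis, their distribution comes from a cited perturbation theorem, and the infinite-dimensional module is treated by finite-dimensional approximation. Here Lemma \ref{lem signs} gives the first two, and the Fourier sine basis gives the third.
\item In \cite[\S2]{KY} the commutativity of $\calT$ is proved by decomposing products of double cosets and applying Gelfand's trick. Here it is a by-product, and no such product is computed.
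\end{itemize}
Commutativity was later established in greater generality in \cite{BKP,BKPW}, and the finiteness statements for nilpotent $m$ have analogues for other groups in \cite{Wo}. We know of no other proof of the local results listed above.

\subsubsection{}
The scalar given in \cite[\S4.2.5]{KY} is off by a root of unity, and for this reason \cite[Proposition 4.24]{KY} does not hold as printed. For odd $q$ the algebra $\calT$ has $(q-1)/2$ factors $\bbC[z,z^{-1}]$, rather than $q-1$; see Remark \ref{rem correction}. For even $q$ the dimension formulas also need adjusting; see Remark \ref{rem compare}. The three spectral statements \cite[Propositions 5.1--5.3]{KY} are unaffected, and we prove them in full for all $q$.

\subsubsection{}
The two tools we bring in are classical. Lemmas \ref{lem principal} and \ref{lem neighbours} are the local facts behind isogeny volcanoes \cite{Ko} and the distribution relations for CM points \cite{CV}. Locating zeros by sign changes at the zeros of an orthogonal polynomial is a standard device \cite[\S3.3]{Sz}. We include the proofs.

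\subsection{Notations}

\subsubsection{}
A bar denotes reduction modulo $\varpi$. Choose a character $\psi_0$ of $F$ that is trivial on $\calO$ but not on $\varpi^{-1}\calO$. Then $\psi(\bar y):=\psi_0(y/\varpi)$ is a non-trivial character of $\kappa$.

\subsubsection{}
Put $G:={\rm PGL}_2(F)$ and $K:={\rm PGL}_2(\calO)$. Elements of $G_\ep$ have the form $(1+\ep Y)g$, with $g\in G$ and with $Y\in M_2(F)$ taken modulo scalars. Those with $g\in K$ and $Y\in M_2(\calO)$ make up $K_\ep$.

\subsubsection{}
The map $gK\mapsto g\calO^2$ identifies $G/K$ with the set of lattices in $F^2$ up to scaling. We write $L'\prec L$ if $L'$ is a sublattice of index $q$ in $L$. Such $L'$ are the preimages of the $q+1$ lines in $L/\varpi L$.

\section{Hecke operators on the $K_\ep$-invariants}\label{sec hecke}

\subsection{Recollections}

\subsubsection{}
For $m\in\mathfrak{sl}_2(F)$ let $Z_m\subset G$ be its centralizer, and put $\psi_m(Y):=\psi_0({\rm tr}(mY))$. For an irreducible smooth representation $W$ of $Z_m$, let $V_{m,W}$ consist of the smooth functions $f:G_\ep\to W$ such that $f|_G$ has compact support modulo $Z_m$ and
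$$f((1+\ep Y)sg)=\psi_m(Y)\,s f(g)\qquad(Y\in M_2(F),\ s\in Z_m,\ g\in G_\ep).$$
The group $G_\ep$ acts by right translation. If $W$ is a unitary character, then $\int_{Z_m\backslash G}|f|^2$ is an invariant unitary structure.

\subsubsection{}\label{sssec facts}
We rely on two general facts, as does \cite{KY}.
\begin{itemize}
\item \emph{Mackey theory} (see \cite{Ro}). The $V_{m,W}$ are irreducible, they exhaust the irreducible smooth representations of $G_\ep$, and conjugate pairs $(m,W)$ give isomorphic representations. The theory applies because the $G$-orbits in $\mathfrak{sl}_2(F)$ are locally closed: they are $\{0\}$ and the sets of non-zero matrices of a given determinant.
\item \emph{Separation} (\cite[2.20]{BZ}). A locally constant compactly supported measure on $G_\ep$ that acts by zero on every irreducible smooth representation is zero.
\end{itemize}

\subsection{A formula for $T_x$}

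\subsubsection{}
We first rewrite $T_x$ as an average.

\begin{lemma}\label{lem average}
For a $K_\ep$-invariant vector $v$ in a smooth representation, $T_xv=(q+1)\int_{K_\ep}kg_xv\,dk$.
\end{lemma}

\begin{proof}
We must show that $K_\ep g_xK_\ep/K_\ep$ has $q(q+1)$ elements. Its elements are the ${\rm GL}_2(\calO_\ep)$-translates of $g_x\calO_\ep^2$, up to scaling by $F_\ep^\times$. Distinct translates are not proportional, since the coordinates of the vectors in each of them generate the unit ideal of $\calO_\ep$. The translates are the preimages of the points of $\mathbb P^1(B)$, where $B:=\calO_\ep/(\varpi+\ep x)$. The ring $B$ is local, of order $q^2$ and with residue field $\kappa$, so $|\mathbb P^1(B)|=q^2+q$.
\end{proof}

In $G_\ep$ the elements $g_x$ and $g_x^{-1}$ are conjugate under the permutation matrix, which lies in $K$. Hence $T_x$ is self-adjoint on the $K_\ep$-invariants of any unitary representation.

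\subsubsection{}\label{sssec zero}
If $m=0$, then $V_{0,W}^{K_\ep}=W^K$, which classically has dimension at most $1$. By Lemma \ref{lem average}, every $T_x$ acts on it as the usual Hecke operator of $Kg_0K$.

\subsubsection{}
Suppose that $m\ne0$. Then $m$ is not scalar, so $E:=F[m]$ is a two-dimensional algebra and $Z_m=E^\times/F^\times$. Thus $W$ is a character $\chi$, which we view as a character of $E^\times$. For $m$-stable lattices $L'\prec L$, let $c(L/L')\in\kappa$ be the scalar by which $m$ acts on $L/L'$.

\begin{proposition}\label{prop formula}
Setting $f(g\calO^2):=f(g)$ for $g\in G$ identifies $V_{m,\chi}^{K_\ep}$ with the space of functions on lattices that are supported on finitely many $E^\times$-orbits of $m$-stable lattices and satisfy $f(sL)=\chi(s)f(L)$ for $s\in E^\times$. For $m$-stable $L$,
\begin{equation}\label{eq hecke}
(T_xf)(L)=\sum_{L'\prec L,\ mL'\subset L'}\psi\big(x\,c(L/L')\big)\,f(L').
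\end{equation}
\end{proposition}

\begin{proof}
A function $f\in V_{m,\chi}$ is determined by $f|_G$, and
\begin{equation}\label{eq commute}
f(g(1+\ep Y)g')=\psi_{g^{-1}mg}(Y)\,f(gg')\qquad(g\in G,\ g'\in G_\ep).
\end{equation}
The character $\psi_{g^{-1}mg}$ is trivial on $M_2(\calO)$ exactly when $g^{-1}mg\in M_2(\calO)$, that is, when $g\calO^2$ is $m$-stable. This gives the first assertion.

Let $L=g\calO^2$ be $m$-stable. By Lemma \ref{lem average} and \eqref{eq commute},
$$(T_xf)(L)=(q+1)\int_Kf(gkg_x)\,dk,$$
where $K$ has volume $1$. Put $h:=gk$. Since $g_x=(1+\ep\,\diag(x/\varpi,0))g_0$, formula \eqref{eq commute} gives
$$f(hg_x)=\psi_0\big(x\,(h^{-1}mh)_{11}/\varpi\big)\,f(L'),\qquad L':=h(\varpi\calO\oplus\calO).$$
As $k$ varies, $L'$ is uniformly distributed among the $q+1$ lattices $L'\prec L$. If $L'$ is not $m$-stable, then $f(L')=0$. If it is, then $(h^{-1}mh)_{11}$ reduces to $c(L/L')$.
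\end{proof}

\section{Explicit description of the modules and of $\calT$}

\subsection{Statement of the description}

\subsubsection{}
Let $m\neq0$ and put $d:=m^2=-\det m\in F$. If $d\notin\calO$, no lattice is $m$-stable and $V_{m,\chi}^{K_\ep}=0$. So assume that $d\in\calO$.

Let $\calO_E$ be the integral closure of $\calO$ in $E$. The $\calO$-orders of $E$ are the modules $\calO+\calO\xi$ with $\xi\in\calO_E\smallsetminus\calO$. They correspond to the non-zero cyclic submodules of $\calO_E/\calO$, which lies in the line $E/F$. Hence they form a chain, indexed by the integers $r\le N$ for some $0\le N\le\infty$:
$$\cdots\subset R_{-1}\subset R_0=\calO[m]\subset R_1\subset\cdots,\qquad R_{r-1}=\calO+\varpi R_r .$$
If $d\ne0$, then $E$ is $F\times F$ or a separable quadratic field, so $N<\infty$ and $R_N=\calO_E$. If $d=0$, then $N=\infty$ and $R_r=\calO+\varpi^{-r}\calO m$.

\subsubsection{}\label{sssec invariants}
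Let $n$ be the number of indices $r\ge0$ for which $\chi$ is trivial on $R_r^\times$. These indices are exactly $0\le r<n$. We call $\chi$ \emph{unramified} if $d\neq0$ and $\chi(\calO_E^\times)=1$, so that $n=N+1$. In that case put
$$(\eta,a):=\begin{cases}
(1,\ \zeta+\zeta^{-1})&\text{if }E=F\times F,\text{ where }\zeta:=\chi(\varpi,1),\\
(0,\ \chi(\varpi_E))&\text{if }E\text{ is a ramified field with uniformizer }\varpi_E,\\
(-1,\ 0)&\text{if }E\text{ is an unramified field.}
\end{cases}$$
Here $\chi(\varpi_E)=\pm1$, since $\varpi_E^2\in F^\times\calO_E^\times$. In all other cases put $(\eta,a):=(0,0)$. Consider the $n\times n$ matrix
$$J_n(\eta,a):=\begin{pmatrix}
0&\sqrt q&&&\\
\sqrt q&\ddots&\ddots&&\\
&\ddots&0&\sqrt q&\\
&&\sqrt q&0&\sqrt{q-\eta}\\
&&&\sqrt{q-\eta}&a
\end{pmatrix}.$$
For $n=1$ it is $(a)$, and for $n=\infty$ it has no last row or column.

\begin{theorem}\label{thm modules}\
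\begin{enumerate}
\item The space $V_{m,\chi}^{K_\ep}$ has a basis $(e_r)_{0\le r<n}$ in which $T_0$ has the matrix $J_n(\eta,a)$. If $\chi$ is unitary, this basis is orthonormal after rescaling the unitary structure.
\item We have $n=\infty$ if and only if $d=0$ and $\chi=1$. So exactly one irreducible smooth representation of $G_\ep$ has infinite-dimensional $K_\ep$-invariants.
\item If $\bar d$ has no square root in $\kappa$, all $T_x$ act by $0$. If it has exactly one square root $c$, then $T_x$ acts as $\psi(cx)T_0$. In particular, the action is independent of $x$ when $\bar d=0$.
\item If $\bar d$ has two square roots $\pm c$, identify $E$ with $F\times F$ so that $m=(\tilde c,-\tilde c)$ with $\tilde c$ lifting $c$. Then $n\le1$, and if $n=1$ then $T_x$ acts by the scalar $\psi(cx)\zeta+\psi(-cx)\zeta^{-1}$.
\end{enumerate}
\end{theorem}

\subsection{Lemmas for Theorem \ref{thm modules}}

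\subsubsection{}
We identify $F^2$ with $E$, as an $E$-module, by choosing a cyclic vector for $m$.

\begin{lemma}\label{lem principal}
Every lattice $L\subset E$ equals $sR_r$ for some $s\in E^\times$ and a unique $r$. It is $m$-stable if and only if $r\ge0$.
\end{lemma}

\begin{proof}
Write the order $R:=\{y\in E: yL\subset L\}$ as $\calO+\calO\xi$. If $\xi$ acted on $L/\varpi L$ as a scalar $b\in\calO$, then $(\xi-b)/\varpi$ would lie in $R$, which it does not. So $\xi$ has a cyclic vector in the plane $L/\varpi L$, and $L=sR$ by Nakayama's lemma. As $L$ spans $E$, the element $s$ is invertible. Finally, $\{y: ysR_r\subset sR_r\}=R_r$, which gives both remaining assertions.
\end{proof}

\begin{lemma}\label{lem neighbours}
Each $L'\prec R_r$ is either an ideal of $R_r$ or has the form $uR_{r-1}$ with $u\in R_r^\times$. If $r<N$, exactly one of them is an ideal, namely $\varpi R_{r+1}$.
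\end{lemma}

\begin{proof}
Let $u\in R_r$ span the line $L'/\varpi R_r$ in the two-dimensional algebra $R_r/\varpi R_r$. If $\bar u$ is a unit, then so is $u$, and $L'=u(\calO+\varpi R_r)=uR_{r-1}$. Otherwise $\bar u$ generates a proper ideal, which must be the line itself.

If $r<N$, write $R_{r+1}=\calO+\calO\xi$, so that $R_r=\calO+\calO\varpi\xi$. Then $(\varpi\xi)^2\in\varpi^2R_{r+1}\subset\varpi R_r$. So $R_r/\varpi R_r$ is the algebra of dual numbers over $\kappa$. Its only one-dimensional ideal has preimage $\varpi\calO+\varpi\xi\calO=\varpi R_{r+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm modules}}

\subsubsection{}
The stabilizer of $R_r$ in $E^\times$ is $R_r^\times$. By Proposition \ref{prop formula} and Lemma \ref{lem principal}, a function $f\in V_{m,\chi}^{K_\ep}$ is therefore the same as a finitely supported sequence of values $f_r:=f(R_r)$ that vanishes outside $0\le r<n$.

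Let $0\le r<n$. Then $f(uR_{r-1})=f_{r-1}$ for all $u\in R_r^\times$, and $f(\varpi L)=f(L)$. By \eqref{eq hecke}, $(T_0f)_r$ is the sum of $f$ over all $L'\prec R_r$. So Lemma \ref{lem neighbours} gives
$$(T_0f)_r=qf_{r-1}+f_{r+1}\qquad\text{if }r<N.$$
The index $r=N$ occurs only for unramified $\chi$. The ideals of index $q$ in $\calO_E$ are $(\varpi,1)\calO_E$ and $(1,\varpi)\calO_E$ if $E$ is split. There is just $\varpi_E\calO_E$ if $E$ is ramified, and there are none if $E$ is an unramified field. In each case there are $1+\eta$ of them, and the values of $f$ on them add up to $af_N$. Hence
$$(T_0f)_N=(q-\eta)f_{N-1}+af_N.$$

Put $b_r:=q$ for $r<N$ and $b_N:=q-\eta$. Let $e_r$ be the sequence whose only non-zero value is $(b_1\cdots b_r)^{1/2}$, in position $r$. In this basis the two formulas give the matrix $J_n(\eta,a)$.

If $\chi$ is unitary, the $e_r$ are orthogonal because their supports are disjoint. The identity $\langle T_0e_{r-1},e_r\rangle=\langle e_{r-1},T_0e_r\rangle$ then reads $\sqrt{b_r}\,\|e_r\|^2=\sqrt{b_r}\,\|e_{r-1}\|^2$. This proves (1).

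\subsubsection{}
If $n=\infty$, then $d=0$. In that case $\bigcup_rR_r^\times$ contains $1+Fm$, which maps onto $Z_m$. So $n=\infty$ exactly when $d=0$ and $\chi=1$. All non-zero nilpotent matrices are conjugate, and (2) follows.

Each scalar $c(L/L')$ is a square root of $\bar d$, so (3) is immediate from \eqref{eq hecke}.

In (4), $q$ is odd and $d$ is a unit, so $\tilde c$ exists by Hensel's lemma. As $2\tilde c$ is a unit, $R_0=\calO\times\calO$ and $N=0$. The $m$-stable $L'\prec R_0$ are $(\varpi,1)R_0$ and $(1,\varpi)R_0$, and $m$ acts on the quotients by $c$ and $-c$. Now apply \eqref{eq hecke}. \qed

\begin{remark}\label{rem compare}
For odd $q$ and $d\ne0$ we have $N=\lfloor{\rm val}(d)/2\rfloor$. For odd $q$, part (1) thus gives the dimensions and matrices of \cite[\S\S4.2--4.4]{KY}, with the basis reversed in the split case. For even $q$ the number $N$ can be larger. For instance, $N={\rm val}(2\tilde c)$ when $m=\diag(\tilde c,-\tilde c)$.
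\end{remark}

\subsection{Description of the algebra $\calT$}

\subsubsection{}
Fix a set $C\subset\kappa$ of representatives for $\kappa/\{\pm1\}$.

\begin{theorem}\label{thm algebra}
For each $c\in C$ there is a surjective algebra morphism
\begin{align*}
\beta_c&:\calT\to\bbC[t],&T_x&\mapsto\psi(cx)t&&\text{if }c=-c,\\
\beta_c&:\calT\to\bbC[z,z^{-1}],&T_x&\mapsto\psi(cx)z+\psi(-cx)z^{-1}&&\text{if }c\ne-c.
\end{align*}
Its kernel is the joint annihilator of the $V_{m,W}^{K_\ep}$ for which $m^2$ lies in $\calO$ and reduces to $c^2$. The morphism $\beta:=(\beta_c)_{c\in C}$ is injective, so $\calT$ is commutative. For odd $q$ it is an isomorphism
$$\calT\cong\bbC[t]\times\bbC[z,z^{-1}]^{(q-1)/2}.$$
For even $q$ its image consists of the $q$-tuples of polynomials having a common constant term.
\end{theorem}

\begin{proof}
Let $p$ be a non-commutative polynomial in variables indexed by $\kappa$. Write $p(T)\in\calT$ for its value at the $T_x$, and $p_c$ for the result of the substitution in the statement. By Theorem \ref{thm modules} and \S\ref{sssec zero}, $p(T)$ acts on the non-zero modules attached to $c$ as $p_c(T_0)$ if $c=-c$, and as $p_c(\zeta)$ otherwise. So it kills them all if $p_c=0$.

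Conversely, suppose that $p(T)$ kills them all. Take $m=\diag(\tilde c,-\tilde c)$ for a lift $\tilde c\neq0$ of $c$, and let $\chi$ run over the unramified characters, so that $\zeta$ runs over $\bbC^\times$. If $c\neq-c$, we get $p_c=0$ at once. If $c=-c$, then $T_0$ has trace $\zeta+\zeta^{-1}$ on a space of fixed dimension. It therefore has infinitely many eigenvalues as $\zeta$ varies, and again $p_c=0$. Thus $\beta_c$ is well defined and has the stated kernel.

On the modules attached to no $c$, all $T_x$ act by zero, so these are killed by $\ker\beta_0$. By separation (\S\ref{sssec facts}), $\beta$ is injective.

To find the image, use the generators $S_b:=q^{-1}\sum_{x\in\kappa}\psi(-bx)T_x$, for $b\in\kappa$. For $c\in C$, the tuples $\beta(S_{\pm c})$ vanish outside the $c$-th component. In that component they equal $t$ if $c=-c$, and $z^{\pm1}$ otherwise. These tuples, together with $1$, generate the stated algebras.
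\end{proof}

\begin{remark}\label{rem correction}
Let $q$ be odd. In our notation, \cite[\S4.2.5]{KY} has $\psi(2cx)\zeta+\zeta^{-1}$ for the scalar in Theorem \ref{thm modules}(4), which is $\psi(cx)$ times ours. That value is impossible: for $\zeta=1$ the representation is unitary and $T_x$ is self-adjoint, while $\psi(2cx)+1$ is not always real. With the correct scalar, $c$ and $-c$ give the same quotient of $\calT$, in agreement with $m$ being conjugate to $-m$. This is why the number of Laurent factors is half of that in \cite[Proposition 4.24]{KY}.
\end{remark}

\section{Spectral properties of the operator $T_0$}

\subsection{Statements of the properties}

\subsubsection{}
We keep the notation of \S\ref{sssec invariants}. Conditions on $\zeta$ apply only when $\zeta$ is defined, that is, when $E$ is split and $\chi$ is unramified. We use the Chebyshev polynomials $P_r\in\bbZ[t]$ given by $P_{-1}=0$, $P_0=1$ and $P_{r+1}=tP_r-qP_{r-1}$. By induction,
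\begin{equation}\label{eq cheb}
P_r(2\sqrt q\cos\theta)=q^{r/2}\,\frac{\sin(r+1)\theta}{\sin\theta}.
\end{equation}

\begin{theorem}\label{thm spectrum}
Consider pairs $(m,\chi)$ with $m\ne0$, $0<n<\infty$ and $|\zeta|=1$.
\begin{enumerate}
\item The eigenvalues of $T_0$ on $V_{m,\chi}^{K_\ep}$ are simple. They are $\lambda_k=2\sqrt q\cos\theta_k$ for $1\le k\le n$, where $(k-1)\pi/n<\theta_k<k\pi/n$.
\item Along any sequence of such pairs with $n\to\infty$, and for any continuous function $\phi$ on $[-1,1]$,
$$\frac1n\sum_{k=1}^n\phi\Big(\frac{\lambda_k}{2\sqrt q}\Big)\longrightarrow\frac1\pi\int_{-1}^1\frac{\phi(y)\,dy}{\sqrt{1-y^2}}.$$
\item If moreover $\zeta$ is a root of unity, each eigenvalue equals $\alpha+\bar\alpha$ for a $q$-Weil number $\alpha$, that is, an algebraic integer whose conjugates all have absolute value $\sqrt q$. Here the bar is complex conjugation.
\end{enumerate}
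\end{theorem}

\begin{proof}
In every case of \S\ref{sssec invariants}, $a$ is real and $|a|\le1+\eta$. So (1) follows from Theorem \ref{thm modules} and Lemma \ref{lem signs} below. By (1), the left side in (2) is a Riemann sum of mesh $\pi/n$ for $\frac1\pi\int_0^\pi\phi(\cos\theta)\,d\theta$, which is the right side.

In (3), $a$ is an algebraic integer, and each conjugate $a'$ of $a$ is again real with $|a'|\le1+\eta$. By Lemma \ref{lem signs}, an eigenvalue $\lambda$ is an algebraic integer. Each conjugate $\lambda'$ of $\lambda$ is a root of some $P_n-a'P_{n-1}+\eta P_{n-2}$, so it lies in $(-2\sqrt q,2\sqrt q)$ by the same lemma. Let $\alpha$ be a root of $X^2-\lambda X+q$. Every conjugate of $\alpha$ is a root of some $X^2-\lambda'X+q$, whose two roots are complex conjugate with product $q$. So $\alpha$ is a $q$-Weil number and $\lambda=\alpha+\bar\alpha$.
\end{proof}

\subsubsection{}
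It remains to treat $n=\infty$. Here $e_0$ is the characteristic function of the $E^\times$-orbit of $R_0$, and we normalize the unitary structure by $\|e_0\|=1$.

\begin{theorem}\label{thm infinite}
Let $m\ne0$ be nilpotent. There is a unique Hilbert space isomorphism $\Phi$ from the completion of $V_{m,1}^{K_\ep}$ onto
$$L^2\Big([-2\sqrt q,2\sqrt q],\ \frac{\sqrt{4q-t^2}}{2\pi q}\,dt\Big)$$
such that $\Phi(e_0)=1$ and $\Phi(T_0f)=t\,\Phi(f)$ for all $f\in V_{m,1}^{K_\ep}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm modules}, the $e_r$ are orthonormal and $T_0e_r=\sqrt q\,(e_{r-1}+e_{r+1})$, where $e_{-1}:=0$. So the two conditions on $\Phi$ are equivalent to $\Phi(e_r)=q^{-r/2}P_r$ for all $r\geq0$. Substitute $t=2\sqrt q\cos\theta$. The measure becomes $\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$, and $q^{-r/2}P_r$ becomes $\sin((r+1)\theta)/\sin\theta$. These functions form an orthonormal basis, because the functions $\sqrt{2/\pi}\,\sin j\theta$, $j\ge1$, form one in $L^2([0,\pi])$.
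\end{proof}

\subsection{A lemma for Theorem \ref{thm spectrum}}

\begin{lemma}\label{lem signs}
Let $1\le n<\infty$, let $\eta\in\{-1,0,1\}$, and let $a$ be real with $|a|\le1+\eta$. The characteristic polynomial of $J_n(\eta,a)$ is
$$D=P_n-aP_{n-1}+\eta P_{n-2}.$$
It has exactly one root, a simple one, strictly between any two consecutive points $t_k:=2\sqrt q\cos(k\pi/n)$, $0\le k\le n$, and it has no other roots.
\end{lemma}

\begin{proof}
For $r<n$, the leading $r\times r$ minor of $t-J_n(\eta,a)$ is $P_r$. Expanding along the last row gives $D=(t-a)P_{n-1}-(q-\eta)P_{n-2}$, which is the stated polynomial. By \eqref{eq cheb}, using its limiting values at $\theta=0$ and $\theta=\pi$,
$$(-1)^kq^{1-n/2}D(t_k)=\begin{cases}
q-\eta+n(q-a\sqrt q+\eta)&k=0,\\
q-\eta&0<k<n,\\
q-\eta+n(q+a\sqrt q+\eta)&k=n.
\end{cases}$$
All these numbers are positive, because $q-\eta>0$ and
$$q-|a|\sqrt q+\eta\ \ge\ (\sqrt q-1)(\sqrt q-\eta)\ >\ 0.$$
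So $D$ changes sign on each of the $n$ intervals, and it has degree $n$.
\end{proof}

\end{document}
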